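\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\la{\lambda}
\def\af{\alpha}
\def\ot{\otimes}
\def\CA{{\cal A}} \def\CB{{\cal B}} \def\CH{{\cal H}} \def\CK{{\cal K}}
\def\CL{{\cal L}} \def\CP{{\cal P}} \def\CT{{\cal T}} \def\CU{{\cal U}}
\def\bI{{\mathbb I}} \def\bC{{\mathbb C}} \def\bZ{{\mathbb Z}}
\def\Rc{\check{R}}
\def\CRc{\check{\cal R}}
\def\tr{{\rm tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Multistate Integrable Models for All Quantum Affine Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multistate versions of a vertex model, in which the state $a$ is replaced by
$d_a$ copies, are known for $R$-matrices which only permute the states and
for the $sl(m)$ matrices fused from them. Here they are constructed, in closed
form, for every solution of the Yang-Baxter equation with additive conserved
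charges. This covers the finite-dimensional irreducible representations of all
quantum affine algebras, twisted or not. For the regular $R$-matrices of these
algebras at generic $q$, I prove that a multistate version exists if and only if
$\ln d_a$ is an affine function of the weight of $a$. The new transfer matrices
are reduced to twisted ordinary ones, and a bialgebra which plays the role of the
quantum group is found. The examples include a seven-state Izergin-Korepin model.
\end{abstract}

\section{Introduction}

The states of the fundamental $A_{m-1}$ vertex model can be given arbitrary
numbers of copies, or flavors, without loss of integrability
\cite{mm,xxc,amp}. Maassarani extended this to the higher representations of
$sl(m)$ by fusion, and worked out the matrices for spins 0 and 1 \cite{fus}.
Kagan and Young \cite{ky} treated every $R$-matrix whose outgoing states are a
permutation of the incoming ones, and in particular the fundamental
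$sl(m|n)$ models.

Chains of this kind contain the Hubbard model at infinite coupling \cite{aars}
and enter its generalizations \cite{ffr}. They reappear among the flag models
\cite{lnr}, in cellular automata \cite{gp}, and as examples of Hilbert space
fragmentation \cite{mat,poz}. In all of them the sequence of flavors along the
chain is frozen, a mechanism familiar from the Hubbard chain \cite{os}.
Pozsgay has recently studied a version of the XXX chain in which each hop
applies an arbitrary unitary matrix to the flavors \cite{poz}.

It was asked in \cite{amp} whether multistate models exist for the other Lie
algebras, and whether there is a quantum group behind them. I know of no answer
to the first question, and only of the partial answer \cite{aars} to the second.
The rule of \cite{ky} fails already for the vector representations of $so(m)$
and $sp(2r)$, where a pair of states can turn into a different pair. There is
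then no multistate matrix from which fusion could start. Fusion also cannot
decide which numbers of copies are impossible.

The main result of this paper settles both existence and impossibility.
Take the regular $R$-matrix of an irreducible representation of any quantum affine
algebra at generic $q$, and let $\mu_a$ be the weight of the state $a$.
A version with $d_a$ copies of $a$ exists if and only if
$d_a=c\,e^{\phi(\mu_a)}$, with $\phi$ linear. The construction is given in
section \ref{lift}. It needs only conserved charges, and it contains the fused
matrices of \cite{fus} as special cases. The converse is proved in sections
\ref{flav} and \ref{affine}. Section \ref{spec} gives the spectrum and the
quantum group structure of the new models, and section \ref{exa} gives
examples.

\section{Lifting}\label{lift}

Let $\CP$ be the permutation operator and $\Rc=\CP R$. The Yang-Baxter
equation (YBE) reads
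\begin{equation}
\Rc_{12}(\la')\,\Rc_{23}(\la+\la')\,\Rc_{12}(\la)=
\Rc_{23}(\la)\,\Rc_{12}(\la+\la')\,\Rc_{23}(\la') .\label{ybe}
\end{equation}
A solution is regular if $\Rc(0)=\bI$. Fix a basis $|a\rangle$ of the one-site
space $V$ and write $\Rc^{a'b'}_{ab}=\langle a',b'|\Rc|a,b\rangle$. A {\it vertex}
is a transition $ab\to a'b'$ for which this function is not identically zero.

Attach to each state a space $F_a$ of finite dimension $d_a\geq 1$, and let
$F=\oplus_a F_a$. A {\it multistate version} of a regular solution $\Rc$ is a
regular solution $\CRc$ on $F\ot F$ whose blocks have the form
\begin{equation}
\CRc^{a'b'}_{ab}(\la)=\Rc^{a'b'}_{ab}(\la)\;U^{a'b'}_{ab}\;,\qquad
U^{a'b'}_{ab}:F_a\ot F_b\to F_{a'}\ot F_{b'} .\label{def}
\end{equation}
The {\it flavor matrices} $U$ do not depend on $\la$, and are set to zero when
there is no vertex. Nothing else is assumed about them: they may be rectangular,
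singular or zero. Up to normalization, the regular matrices of
\cite{xxc,amp,fus,ky,poz} have this form.

Suppose now that the basis states of all the spaces considered carry charges
$Q(a)=(Q_1(a),\dots,Q_s(a))$. These are non-negative integers which add in tensor
products. A linear map $A$ is {\it conserving} if $A_{ba}=0$ for
$Q(a)\neq Q(b)$. Choose alphabets $\CA_1,\dots,\CA_s$ with $n_1,\dots,n_s$ letters.
A {\it word} of length $|w|=(p_1,\dots,p_s)$ is a list $w=(w_1,\dots,w_s)$, where
$w_l$ is a sequence of $p_l$ letters of $\CA_l$. Words are multiplied by
concatenation in each alphabet separately.

The {\it lift} $\CL(V)$ is the space with basis $|a;w\rangle$, $|w|=Q(a)$.
The lift of a conserving map is
\begin{equation}
\CL(A)\,|a;w\rangle=\sum_b A_{ba}\,|b;w\rangle .\label{la}
\end{equation}
A word of length $p+p'$ is in exactly one way the product of a word of length $p$
and a word of length $p'$. Hence
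\begin{equation}
|a;v\rangle\ot|b;w\rangle=|a,b\,;vw\rangle \label{conc}
\end{equation}
identifies $\CL(V)\ot\CL(V')$ with $\CL(V\ot V')$, and does so associatively.
The map $\CL$ is linear, and
\begin{equation}
\CL(\bI)=\bI\;,\qquad \CL(AB)=\CL(A)\CL(B)\;,\qquad
\CL(A\ot B)=\CL(A)\ot\CL(B) .\label{rules}
\end{equation}
The first two rules are immediate. The third holds because $A$ and $B$ conserve
the charges separately, so that $A\ot B$ does not move the place where $vw$ is
cut. Equation (\ref{ybe}) involves only products of $\Rc\ot\bI$ and $\bI\ot\Rc$.
Applying $\CL$ to it gives the following.

\begin{theorem}\label{t1}
If $\Rc$ is a conserving solution of the YBE, then so is $\CRc=\CL(\Rc)$:
\begin{equation}
\CRc(\la)\;|a;v\rangle\ot|b;w\rangle=\sum_{a',b'}\Rc^{a'b'}_{ab}(\la)\;
|a';v'\rangle\ot|b';w'\rangle , \label{main}
\end{equation}
where $v'$ and $w'$ are fixed by $v'w'=vw$ and $|v'|=Q(a')$. It is regular if $\Rc$
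is, and its multiplicities are $d_a=\prod_l n_l^{Q_l(a)}$.
\end{theorem}

The same proof applies when the three spaces are different, or when the spectral
parameters are not additive. Unitarity and hermiticity are inherited as well.
It is essential to lift $\Rc$ and not $R$, because $\CL(\CP)$ keeps the order of
the letters and is therefore not the permutation operator of the lifted spaces.

The charges can be read off from the desired multiplicities. Suppose that positive
integers $d_a$ satisfy
\begin{equation}
d_a\,d_b=d_{a'}\,d_{b'}\qquad\mbox{at every vertex.}\label{dd}
\end{equation}
Let the $n_l$ be the primes which divide some $d_a$, and let $Q_l(a)$ be the
exponent of $n_l$ in $d_a$. These charges are conserved. Thus (\ref{dd}) is
sufficient for a multistate version to exist.

For the defining representation of $sl(m)$, the choice $Q_l(a)=\delta_{la}$
gives the matrix from which \cite{fus} starts. The projectors used there are built
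from $\CP\CRc$ at its degenerate point. They are lifts too: at that point
$\CRc$ annihilates two copies of the same state, and on the other pairs the
permutation operator agrees with $\CL(\CP)$. Since
$R_{13}R_{23}=\CP_{13}\CP_{23}\Rc_{12}\Rc_{23}$, a fused $\Rc$-matrix is a product of
projectors and of $\Rc$-matrices acting on adjacent spaces. By (\ref{rules}),
lifting therefore commutes with fusion \cite{krs}. So (\ref{main}) gives the
fused multistate matrix for every Young diagram $Y$, with $Q_l$ the number of
entries $l$ in a tableau. The number of states is the Schur polynomial
$s_Y(n_1,\dots,n_m)$. For spin 1 this is $n_1^2+n_1n_2+n_2^2$, as found in
\cite{fus}.

\section{Flavor matrices}\label{flav}

I now turn to arbitrary multistate versions. In this section $\Rc$ is a regular
solution, rational in $\la$ or in $e^{i\la}$, such that
\begin{equation}
\Rc(\la)\Rc(-\la)=\bI\;,\qquad \lim_{\la\to i\infty}R(\la)=K\;,\qquad
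K|a,b\rangle=K_{ab}|a,b\rangle\;,\quad K_{ab}\neq0 .\label{hyp}
\end{equation}
Let $\CRc$ be any multistate version of $\Rc$. Regularity gives $U^{ab}_{ab}=1$.
Define $\sigma_{ab}=U^{ba}_{ab}$, so that $\sigma_{aa}=1$.

Put $Z(\la)=\CRc(-\la)\CRc(\la)$. The YBE at $\la'=-\la$ gives
$Z(\la)\ot\bI=\bI\ot Z(-\la)$. Using this twice, one gets
$Z(\la)\ot\bI\ot\bI=\bI\ot\bI\ot Z(\la)$, so $Z(\la)$ is a scalar. As $\la\to i\infty$
one has $\Rc(\la)\to\CP K$ and $\Rc(-\la)\to K^{-1}\CP$, and $Z$ tends to
$\sigma_{ba}\sigma_{ab}$ on $F_a\ot F_b$. The case $a=b$ fixes the scalar, whence
\begin{equation}
\sigma_{ba}\,\sigma_{ab}=1 .\label{inv}
\end{equation}

For a string of states $A=(a_1,\dots,a_k)$ let $F_A=F_{a_1}\ot\cdots\ot F_{a_k}$,
with identity map $1_A$. Let $\sigma_{A,C}:F_A\ot F_C\to F_C\ot F_A$ be the product of
$\sigma$'s which carries the states of $C$, one after the other, to the left of $A$.
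Call $f:F_A\to F_{A'}$ {\it transparent} if
\begin{equation}
\sigma_{A',C}\,(f\ot 1_C)=(1_C\ot f)\,\sigma_{A,C}\label{tra}
\end{equation}
for every single state $C$, and hence for every string $C$. Linear combinations,
products, tensor products and inverses of transparent maps are transparent.

All the flavor matrices are transparent. To see this, let $\la'\to i\infty$ in
(\ref{ybe}) and take the component $(a,b,c)\to(c,a',b')$. For $\Rc$ it says that
$K_{a'c}K_{b'c}=K_{ac}K_{bc}$ at every vertex. For $\CRc$ the scalar factors
then cancel, and what is left is (\ref{tra}) with $f=U^{a'b'}_{ab}$ and $C=c$.

The transparency of $\sigma_{ab}$ is the braid relation. Together with (\ref{inv}),
it makes the $\sigma$'s generate an action of the symmetric group on strings of
a given length. A permutation which fixes the string $A$ acts trivially on $F_A$.
Indeed, after a conjugation one may assume that equal states of $A$ are adjacent,
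and the stabilizer is then generated by maps $\sigma_{aa}=1$. (For two states this
argument appears in \cite{poz}.) So if $A'$ is a reordering of $A$, all products of
$\sigma$'s from $F_A$ to $F_{A'}$ are equal. I call this map a {\it rearrangement}.
In particular $\sigma_{A,A}=1$.

\begin{lemma}\label{l1}
A transparent map is zero or invertible. The transparent maps from $F_A$ to $F_{A'}$
form a space of dimension at most one.
\end{lemma}

Take $C=A$ and then $C=A'$ in (\ref{tra}):
\begin{equation}
\sigma_{A',A}\,(f\ot1_A)=1_A\ot f\;,\qquad
f\ot 1_{A'}=(1_{A'}\ot f)\,\sigma_{A,A'} .\label{two}
\end{equation}
The first equation gives $\ker f\ot F_A=F_A\ot\ker f$, so $\ker f$ is $0$ or $F_A$.
The second gives ${\rm im} f\ot F_{A'}=F_{A'}\ot{\rm im} f$, so ${\rm im} f$ is $0$
or $F_{A'}$. Finally, if $f$ and $g$ are both invertible, some combination $f-cg$ is
singular and therefore zero. This proves the lemma.

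It follows that, for any solution obeying (\ref{hyp}), a multistate version
with $U\neq0$ at every vertex exists if and only if (\ref{dd}) holds. One could
still hope to evade (\ref{dd}) by letting some flavor matrices vanish. The next
lemma turns this into a question about ordinary $R$-matrices.

\begin{lemma}\label{l2}
There are numbers $u^{a'b'}_{ab}$, with $u^{ab}_{ab}=u^{ba}_{ab}=1$, such that the
matrix $\Rc'$ with entries $u^{a'b'}_{ab}\,\Rc^{a'b'}_{ab}(\la)$ is a regular solution of
the YBE, and (\ref{dd}) holds at every vertex of $\Rc'$.
\end{lemma}

For invertible transparent maps, write $f\approx g$ if
$f\ot 1_C=\rho'\,(g\ot 1_{C'})\,\rho$ for some strings $C,C'$ and rearrangements
$\rho,\rho'$. By (\ref{inv}) and (\ref{tra}), the factors of a tensor product of
transparent maps can be permuted at the cost of a rearrangement on each side.
Hence $\approx$ is an equivalence relation compatible with $\ot$. The classes $[f]$
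form a commutative monoid $G$ under $\ot$, and every rearrangement represents its unit.
If $f:F_A\to F_{A'}$ and $g:F_{A'}\to F_{A''}$, the second equation in (\ref{two}) gives
\[
f\ot g=(1_{A'}\ot gf)\,\sigma_{A,A'}\;,\qquad\mbox{so that}\qquad [f][g]=[gf] .
\]
Thus $G$ is an abelian group, with $[f]^{-1}=[f^{-1}]$.

The non-zero scalars embed in $G$, because the only rearrangement of a string into
itself is the identity. The group $\bC^*$ is divisible, so its identity map extends
to a homomorphism $u:G\to\bC^*$. Put $u(0)=0$. Then $u$ is multiplicative for
products and tensor products. It also satisfies $u(cf)=c\,u(f)$, so by Lemma \ref{l1}
it is linear on the transparent maps between two given strings.

Each block of the YBE for $\CRc$ is a linear relation between such maps. Applying $u$
gives the corresponding entry of the YBE for $\Rc'$, with
$u^{a'b'}_{ab}=u(U^{a'b'}_{ab})$. This number is 1 for a rearrangement, and it is
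non-zero only if $U^{a'b'}_{ab}$ is invertible. The lemma follows.

\section{Models from quantum affine algebras}\label{affine}

Let $\CU_q$ be any quantum affine algebra without derivation, twisted or untwisted,
with generators $e_i,f_i,k_i^{\pm1}$, $i=0,\dots,r$, and coproduct
\[
\Delta e_i=e_i\ot k_i+1\ot e_i\;,\qquad \Delta f_i=f_i\ot1+k_i^{-1}\ot f_i\;,\qquad
\Delta k_i=k_i\ot k_i .
\]
The parameter $q$ is generic. Let $V$ be an irreducible module of type 1 with
$1<\dim V<\infty$, and let $|a\rangle$ be any basis of weight vectors. I use the following
standard facts \cite{cp,fr,ak,kash}.

\medskip\noindent
(a) The weights $\mu_a$ lie in a Euclidean space of dimension $r$, and
$k_i|a\rangle=q^{(\af_i,\mu_a)}|a\rangle$. The generators $e_i$ and $f_i$ shift the weight
by $\pm\af_i$, and $[e_i,f_i]=(k_i-k_i^{-1})/(q_i-q_i^{-1})$ with
$q_i=q^{(\af_i,\af_i)/2}$. The vectors $\af_i$ are distinct and obey a single relation
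$\sum_i\kappa_i\af_i=0$. The $\kappa_i$ are positive integers, and the nodes can be
labeled so that $\kappa_0=1$.

\medskip\noindent
(b) The reflections $s_i$ in the $\af_i$ generate a finite group $W$ which acts
irreducibly. There is a highest weight $\Lambda\neq0$. The extremal weights
$\mu\in W\Lambda$ have multiplicity one, and $|\mu_a|\leq|\Lambda|$ for all $a$.

\medskip\noindent
(c) Let $z=e^{i\la}$, and let $V_z$ be $V$ with $e_i,f_i$ replaced by $ze_i,z^{-1}f_i$.
For generic $z$ the intertwiner $\Rc(z):V_z\ot V\to V\ot V_z$ is unique up to a scalar.
When normalized to 1 on $|\Lambda\rangle\ot|\Lambda\rangle$ it is rational in $z$, solves the
YBE, and obeys $\Rc(z)\Rc(1/z)=\bI$. The universal $R$-matrix gives
\begin{equation}
R(z)=K\Big(\bI+z\sum_{i=0}^r(q_i-q_i^{-1})\,e_i\ot f_i+O(z^2)\Big)\;,\qquad
K_{ab}=q^{(\mu_a,\mu_b)-(\Lambda,\Lambda)} .\label{exp}
\end{equation}
This matrix is regular whenever $V\ot V$ is irreducible, for instance for all
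fundamental representations and for all spins of $sl(2)$.

\medskip
The principal gradation was chosen in (c). A change of gradation multiplies the entries
of $\Rc$ and the blocks of $\CRc$ by the same powers of $z$, so it does not affect the
existence of a multistate version.

\begin{theorem}\label{t2}
Let the matrix $\Rc$ of $V$ be regular, and let $d_a$ be positive integers. A multistate
version with these multiplicities exists if and only if
\begin{equation}
d_a=c\;e^{\phi(\mu_a)}\label{aff}
\end{equation}
for a constant $c$ and a real linear form $\phi$.
\end{theorem}

Since $\Rc$ conserves the weight, (\ref{aff}) implies (\ref{dd}), and the model is given by
(\ref{main}). This solution of the YBE exists even if $\Rc$ is not regular.

Conversely, assume that a multistate version exists. Conditions (\ref{hyp}) hold, so
Lemma \ref{l2} provides a matrix $R'=\CP\Rc'$. It commutes with $D\ot D$, where
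$D={\rm diag}(d_a)$. The plan is to extract raising operators from $R'$ and to show that,
whatever vertices were lost, they still connect all the states.

\medskip\noindent{\it Raising operators.}
Since $u^{ba}_{ab}=1$, one has
\[
R'(z)=K\big(\bI+zX+O(z^2)\big)\;,\qquad X=\sum_i X_i ,
\]
where $X_i$ is obtained by rescaling the entries of $(q_i-q_i^{-1})\,e_i\ot f_i$.
For each $i$ choose an extremal state $b_i$ with $(\mu_{b_i},\af_i)>0$. By (b),
$e_i|b_i\rangle=0$, so $e_if_i|b_i\rangle$ is a non-zero multiple of $|b_i\rangle$.
There is then a state $a_i$ with
$\langle b_i|e_i|a_i\rangle\langle a_i|f_i|b_i\rangle\neq0$. The corresponding entry of
$R$ is not rescaled, because $u^{ab}_{ab}=1$. Therefore
$\eta_i=\langle b_i,a_i|X|a_i,b_i\rangle\neq0$. Taking matrix elements in one of the two
spaces, define
\[
e'_i={}_2\langle a_i|X|b_i\rangle_2\;,\qquad f'_i={}_1\langle b_i|X|a_i\rangle_1 .
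\]
Only $X_i$ contributes, and these operators shift the weight by $\pm\af_i$. From
$[D\ot D,X]=0$ one gets
\begin{equation}
D\,e'_i\,D^{-1}=t_i\,e'_i\;,\qquad t_i=d_{b_i}/d_{a_i} .\label{ti}
\end{equation}

Now expand $R'_{12}(z)R'_{13}(zy)R'_{23}(y)=R'_{23}(y)R'_{13}(zy)R'_{12}(z)$. By weight
conservation, $R'_{12}$ commutes with $K_{13}K_{23}$ and $R'_{23}$ commutes with
$K_{12}K_{13}$. Moreover
\begin{gather*}
(X_i)_{13}K_{23}=K_{23}(X_i)_{13}(k_i)_2\;,\qquad
(X_i)_{13}K_{12}=K_{12}(X_i)_{13}(k_i^{-1})_2\;,\\
(X_i)_{23}K_{13}=K_{13}(X_i)_{23}(k_i)_1 .
\end{gather*}
The coefficient of $zy$ thus gives
$[X_{23},X_{12}]=\sum_i(X_i)_{13}(k_i-k_i^{-1})_2$. Taking matrix elements in the spaces
1 and 3, one finds
\begin{equation}
[e'_i,f'_i]=\eta_i\,(k_i-k_i^{-1}) .\label{sl2}
\end{equation}
Similarly, the coefficient of $y$ at fixed $z$, with a matrix element taken in space 3, gives
\begin{equation}
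\Rc'(z)\,(z\,e'_i\ot k_i+\bI\ot e'_i)=(e'_i\ot k_i+z\,\bI\ot e'_i)\,\Rc'(z) .\label{int}
\end{equation}

\medskip\noindent{\it A product which selects the highest state.}
Let $\mu$ be extremal with $j=-2(\mu,\af_i)/(\af_i,\af_i)>0$. Then
$|\mu-\af_i|>|\Lambda|$, so $f'_i|\mu\rangle=0$. With
$[l]=(q_i^l-q_i^{-l})/(q_i-q_i^{-1})$, equation (\ref{sl2}) gives
\[
f'_i\,(e'_i)^l|\mu\rangle=\eta_i\,(q_i-q_i^{-1})\,[l]\,[j-l+1]\;(e'_i)^{l-1}|\mu\rangle .
\]
Hence $(e'_i)^j|\mu\rangle$ is a non-zero multiple of $|s_i\mu\rangle$.
Draw an arrow $\mu\to s_i\mu$ in each such case.

Any extremal weight can be reached from any other along arrows. This is known from
\cite{ak}, and here is a short proof. Let the arrow $\mu\to s_i\mu$ carry the current
$\kappa_i|(\mu,\af_i)|$. The net current into $\mu$ is $\sum_i\kappa_i(\mu,\af_i)=0$.
No arrow leaves the set of weights reachable from a given one, so by current conservation
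no arrow enters it. This set is then stable under all the $s_i$, and equals $W\Lambda$.

Follow a closed path which starts at $\Lambda$ and visits all the extremal weights. It
defines a product $x=e'_{i_M}\cdots e'_{i_1}$ of weight zero, with
$x|\Lambda\rangle=\theta|\Lambda\rangle$ and $\theta\neq0$. If $x|a\rangle\neq0$, then
$\mu_a-\Lambda+\mu$ is a weight of $V$ for every $\mu\in W\Lambda$, and so
$|\mu_a-\Lambda+\mu|^2\leq|\Lambda|^2$. The mean of $\mu$ over the orbit is zero.
Averaging the inequality therefore gives $|\mu_a-\Lambda|^2\leq0$. Thus
\begin{equation}
x=\theta\,|\Lambda\rangle\langle\Lambda| .\label{x}
\end{equation}

In particular $x$ commutes with $D$. Since $x$ has weight zero, the number of its factors
$e'_i$ is proportional to $\kappa_i$. Equation (\ref{ti}) then gives
$\sum_i\kappa_i\ln t_i=0$. So there is a linear form $\phi$ with $\phi(\af_i)=\ln t_i$
for all $i=0,\dots,r$.

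\medskip\noindent{\it End of the proof.}
Let $V'$ be spanned by the states for which $d_a e^{-\phi(\mu_a)}$ has the same value as
for the highest state, and let $V''$ be spanned by the others. By (\ref{ti}), both spaces are
stable under the $e'_i$ and $k_i$. Suppose that $V''\neq0$. The diagonal block of $\Rc'(z)$
in $V'\ot V''$ obeys (\ref{int}) by itself. It is the identity at $z=1$, and so is invertible
for $z$ near 1. For such $z$,
\[
\tr_{V'\ot V''}\prod_{h}(z\,e'_{i_h}\ot k_{i_h}+\bI\ot e'_{i_h})=
\tr_{V'\ot V''}\prod_{h}(e'_{i_h}\ot k_{i_h}+z\,\bI\ot e'_{i_h}) ,
\]
with the factors ordered as in $x$. Both sides are polynomials in $z$, so they also agree at
$z=0$. As $\prod_h k_{i_h}=\bI$, this gives
$\dim V'\;\tr_{V''}x=\dim V''\;\tr_{V'}x$. By (\ref{x}) the left side is zero and the right
side is $\theta\dim V''$, a contradiction. Hence $V''=0$, which is (\ref{aff}).
Theorem \ref{t2} is proved.

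\medskip
The solutions of (\ref{aff}) are easy to list. Any two weights differ by an integer
combination of $\af_1,\dots,\af_r$. One may therefore take $t_1,\dots,t_r$ to be arbitrary
positive rational numbers, and clear the denominators. The allowed sets of
multiplicities correspond one to one to these $r$ ratios together with one positive
integer, the greatest common divisor of the $d_a$.

\section{Spectrum and symmetries}\label{spec}

This section concerns the lifted models (\ref{main}). Let $\CH$ be the space of the
original chain of $N$ sites, and $\CH_p$ its sector of total charge $p$. By (\ref{conc}),
the corresponding sector of the lifted chain is
\begin{equation}
\CH_p\ot(\bC^{n_1})^{\ot p_1}\ot\cdots\ot(\bC^{n_s})^{\ot p_s} .\label{sec}
\end{equation}
With free ends the new Hamiltonian is the lift of the old one. It has the same levels,
each repeated $\prod_l n_l^{p_l}$ times.

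For the periodic chain, take any auxiliary space $V_0$ and any inhomogeneities, all
the $\Rc$-matrices being conserving. Let $M(\la):V_0\ot\CH\to\CH\ot V_0$ be the product of
$\Rc$-matrices which carries $V_0$ through the chain. Define
$\langle h'|M_a|h\rangle=\langle h',a|M|a,h\rangle$. The original transfer matrix, with a
diagonal twist, is
\[
\tau(\la;\omega)=\sum_a\omega_1^{Q_1(a)}\cdots\omega_s^{Q_s(a)}\,M_a(\la) .
\]
The untwisted transfer matrix $\CT$ of the lifted model is obtained in the same way from
$\CL(M)$:
\[
\langle h';v'|\CT|h;v\rangle=\sum_a\langle h'|M_a|h\rangle\;
\#\{w:\ |w|=Q(a),\ wv=v'w\} .
\]

The equation $wv=v'w$ is solved in each alphabet separately. If $p_l=0$, all the
$n_l^{Q_l(a)}$ sequences $w_l$ are solutions. If $p_l>0$, then $w_l$ is a final segment of
$w_lv_l$, and by iteration of $w_lv_l\cdots v_l$. So $w_l$ must consist of the last $Q_l(a)$
letters of $\cdots v_lv_lv_l$. This is a solution exactly when $v'_l=C_l^{Q_l(a)}v_l$,
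where $C_l$ moves the last letter to the front. With the convention $C_l=n_l$ for $p_l=0$,
one obtains in the sector (\ref{sec})
\begin{equation}
\CT(\la)=\sum_a M_a(\la)\ot C_1^{Q_1(a)}\ot\cdots\ot C_s^{Q_s(a)} .
\end{equation}
For $p_l>0$ the shift $C_l$ is unitary, $C_l^{p_l}=1$ and
$\tr\, C_l^j=n_l^{\gcd(j,p_l)}$. Diagonalizing it gives the next result.

\begin{theorem}\label{t3}
In the sector of charge $p$, $\CT(\la)$ is unitarily equivalent to a direct sum of
matrices $\tau(\la;\omega)$ restricted to $\CH_p$. Here $\omega_l^{p_l}=1$ if $p_l>0$, and
$\omega_l=n_l$ if $p_l=0$. The twist $\omega$ occurs
\begin{equation}
\prod_{l:\,p_l>0}\ \frac{1}{p_l}\sum_{j=1}^{p_l}\omega_l^{-j}\,n_l^{\gcd(j,p_l)}
\end{equation}
times. The equivalence does not depend on $\la$, on $V_0$ or on the inhomogeneities.
\end{theorem}

For the fundamental models these roots of unity were found by nested Bethe Ansatz in
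\cite{amp,ky}, and \cite{amp} credits the counting of shift eigenvalues to M.~Bauer. An
operator-valued twist of the XXX Hamiltonian is derived in \cite{poz}. Theorem \ref{t3} holds
for every lifted model and accounts for the whole Hilbert space. Any Bethe Ansatz for
the twisted original model carries over, and is complete if the original one is.

I now describe the quantum group structure. Fix vectors $\xi_i\in\bZ^s$ with
$\sum_i\kappa_i\xi_i=0$, and write $\xi_i=\xi_i^+-\xi_i^-$ with non-negative entries.
Call a finite-dimensional $\CU_q$-module {\it charged} if it has a weight basis with charges
such that $e_i$ and $f_i$ shift $Q$ by $\xi_i$ and $-\xi_i$. Every irreducible module can be
charged, with $Q$ an affine function of the weight. Tensor products of charged modules are
charged.

The generators $e_i,f_i$ are not conserving, so their lifts must add or remove letters. Let
an operator $A$ shift the charge by $|w|-|w'|$. Define
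\begin{equation}
A[w,w']\;|a;v\rangle=\sum_b A_{ba}\,|b;v'\rangle\qquad\mbox{if}\quad wv=v'w' ,
\end{equation}
and let the result be zero if $wv$ does not end with $w'$. Thus $w$ enters on the left and
$w'$ leaves on the right. On two sites, the word which leaves the first site enters the second:
\begin{equation}
(A\ot B)[w,w'']=\sum_{w'}A[w,w']\ot B[w',w''] .\label{prod}
\end{equation}
The length of $w'$ is $|w|$ minus the shift of $A$, and is assumed to be non-negative.

Consider the free algebra generated by symbols $Q_l$, $k_i^{\pm1}$ and the entries of the
following matrices:
\[
T_p=\big(\bI[w,w']\big)_{|w|=|w'|=p}\,,\quad
{\sf E}_i=\big(e_i[w,w']\big)_{|w|=\xi_i^+,\,|w'|=\xi_i^-}\,,\quad
{\sf F}_i=\big(f_i[w,w']\big)_{|w|=\xi_i^-,\,|w'|=\xi_i^+}.
\]
It acts on the lift of every charged module. Take $Q_l$ primitive and $k_i^{\pm1}$ group-like,
and set
\begin{gather}
\Delta T_p=T_p\,\dot\ot\,T_p\;,\qquad
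\Delta{\sf E}_i={\sf E}_i\,\dot\ot\,k_iT_{\xi_i^-}+T_{\xi_i^+}\,\dot\ot\,{\sf E}_i\;,\nonumber\\
\Delta{\sf F}_i={\sf F}_i\,\dot\ot\,T_{\xi_i^+}+k_i^{-1}T_{\xi_i^-}\,\dot\ot\,{\sf F}_i ,\label{cop}
\end{gather}
where $\dot\ot$ includes a matrix product as in (\ref{prod}). This is the matrix coproduct of
block triangular matrices. It is therefore coassociative, with counit $T_p\mapsto 1$ and
${\sf E}_i,{\sf F}_i\mapsto0$.

By (\ref{prod}), the action on $\CL(V)\ot\CL(V')$ given by (\ref{cop}) is the action on
$\CL(V\ot V')$. The counit is the action on the lift of the trivial module of charge zero.
The elements which vanish on all lifted modules thus form a bi-ideal. Let $\CB$ be the
quotient bialgebra.

\begin{theorem}\label{t4}
The $\CB$-intertwiners from $\CL(V)$ to $\CL(V')$ are exactly the lifts of the conserving
$\CU_q$-intertwiners from $V$ to $V'$. In particular, for irreducible $V$ and generic $z$,
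the matrix (\ref{main}) is, up to a scalar, the only $\CB$-intertwiner from
$\CL(V_z)\ot\CL(V)$ to $\CL(V)\ot\CL(V_z)$. If some $n_l>1$, then $\CB$ has no antipode.
\end{theorem}

An intertwiner commutes with the $Q_l$, and so preserves the charge sectors. In the sector of
charge $p$, the entries of $T_p$ act as the matrix units $|w\rangle\langle w'|$ on the words
and as the identity on the states. A map commuting with all of them is therefore a lift $\CL(A)$.
For $g=\bI,e_i,f_i$ one has
\[
\CL(A)\,g[w,w']-g[w,w']\,\CL(A)=(Ag-gA)[w,w'] .
\]
This vanishes for all $w,w'$ if and only if $Ag=gA$. The same holds for $k_i$ by (\ref{rules}).
The first claim follows, and the second is then a consequence of (c).

Finally, give the trivial module one unit of the $l^{\rm th}$ charge. Its lift is $\bC^{n_l}$.
There the matrix $T_p$ with $p$ equal to this unit becomes
$\sum_{\af,\beta}|\af\rangle\langle\beta|\ot|\af\rangle\langle\beta|$, which has rank one.
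An antipode would provide an inverse for it, and this is impossible for $n_l>1$. The proof
is complete.

Crossing relations are usually derived from the antipode. Its absence is consistent with the
loss of crossing unitarity noted in \cite{fus}.

\section{Some examples}\label{exa}

For spin $S$ of $sl(2)$, Theorem \ref{t2} allows exactly the multiplicities
$c\,n_1^{S+j}n_2^{S-j}$, $j=-S,\dots,S$, with $c,n_1,n_2$ positive integers. The relation
$d_0^2=d_{1}d_{-1}$, observed in \cite{fus} for the fused spin-1 matrix, therefore holds for
every multistate version of the Fateev-Zamolodchikov model.

The Izergin-Korepin model \cite{ik} belongs to $A_2^{(2)}$. Its three weights are equally
spaced, and the condition is again $d_0^2=d_1d_{-1}$. Label its states by one charge
$Q=0,1,2$ and take a single alphabet of $n$ letters. The lifted states are the $1+n+n^2$
words of length at most two, and
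\begin{equation}
\CRc(\la)\,|v\rangle\ot|w\rangle=\sum_{\substack{v'w'=vw\\ |v'|,|w'|\leq2}}
\Rc^{\,|v'|\,|w'|}_{\,|v|\;|w|}(\la)\;|v'\rangle\ot|w'\rangle .
\end{equation}
For $n=2$ there are seven states. No version with unequal multiplicities has fewer.

The vector representations of the other classical series \cite{jimbo} have weights
$\pm\epsilon_i$ and possibly $0$. So does the seven-dimensional representation of $G_2$,
with $\epsilon_1+\epsilon_2+\epsilon_3=0$. Condition (\ref{aff}) becomes:
\begin{center}
\begin{tabular}{llc}
algebra & allowed multiplicities & fewest states, $d_a$ not all equal\\ \hline
$C_r^{(1)},\ D_r^{(1)},\ A_{2r-1}^{(2)}$ & $d_i\,d_{-i}$ independent of $i$ & $3r$\\
$B_r^{(1)},\ A_{2r}^{(2)}$ & $d_i\,d_{-i}=d_0^2$ & $4r+3$\\
$G_2^{(1)}$ & $d_i\,d_{-i}=d_0^2\,,\ \ d_1d_2d_3=d_0^3$ & $16$
\end{tabular}
\end{center}
The minima are reached for $d_id_{-i}=2$ in the first line and for $d_0=2$ in the other two.
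For $E_6$, the grading $27=10+16+1$ gives a model with $10+16n+n^2$ states. For $E_8$, the
module $248+1$ graded by the highest root gives $1+56n+135n^2+56n^3+n^4$ states.

A simple Hamiltonian comes from the rational $so(2r)$ matrix \cite{zz}
\[
\Rc(\la)=\bI+\la\CP-\frac{\la}{\la+r-1}\,\CK\;,\qquad
\CK=\sum_{a,b}|a,-a\rangle\langle b,-b| .
\]
Take $Q(i)=1$ and $Q(-i)=0$ for $i=1,\dots,r$. The lifted states are $|i;\af\rangle$ and
$|{-i}\rangle$, and the Hamiltonian density is $\CL(\CP)-\CL(\CK)/(r-1)$, with
\begin{gather*}
\CL(\CP)\,|i;\af\rangle|j;\beta\rangle=|j;\af\rangle|i;\beta\rangle ,\\
\CL(\CK)\,|i;\af\rangle|{-j}\rangle=\CL(\CK)\,|{-j}\rangle|i;\af\rangle=
\delta_{ij}\sum_{k=1}^r\big(|k;\af\rangle|{-k}\rangle+|{-k}\rangle|k;\af\rangle\big) .
\end{gather*}
On the remaining pairs $\CL(\CP)$ is the ordinary exchange and $\CL(\CK)$ vanishes. The
flavor $\af$ passes from the state $i$ to a different state $k$. It belongs to a unit of
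charge and not to a state, and this is what takes the construction beyond \cite{amp,ky}.

\section{Concluding remarks}

Multistate models exist for every $R$-matrix with additive conserved charges, and the fused
$sl(m)$ models of \cite{fus} are one family among them. For the regular matrices of quantum
affine algebras at generic $q$, the possible multiplicities have been determined completely.

Theorems \ref{t1} and \ref{t3} also apply to rational limits and to roots of unity. In those
cases, when (\ref{hyp}) holds, I have proved the necessity of (\ref{dd}) only for versions
in which no vertex is removed.

Theorem \ref{t2} classifies the multiplicities and not the flavor matrices. The latter are
not unique, as the models of \cite{poz} show. Lemma \ref{l1} does say that, once the
$\sigma_{ab}$ are given, each flavor matrix is fixed up to a scalar. The bialgebra $\CB$ was
defined through its generators, coproduct and representations, and a complete list of its
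relations remains to be found.

\end{document}
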